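\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\par\vskip10pt\noindent\fbox{STEP~#1}\par\nopagebreak\vskip10pt}

\begin{document}

\title{Draw resonance for the isothermal Matovich-Pearson equations: a stable limit cycle at large draw ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous fiber drawn at constant speed may develop sustained oscillations of its diameter, known as draw resonance. We prove that the isothermal Matovich-Pearson equations exhibit this phenomenon at every sufficiently large draw ratio $D$: they have an exponentially orbitally stable time-periodic solution. Any given initial profile is attracted by this solution once $D$ is large enough. We also determine its shape. The period is $1-(3+o(1))D^{-1}\log D$. During almost all of it the outlet cross-section is $D^{-2+o(1)}$, and in a short burst it rises to $1-o(1)$. The proof reduces the system to a scalar renewal equation, constructs a return map by barrier arguments, and shows that an iterate of this map is a contraction.

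\bigskip

{\bf Keywords:} Fiber drawing; Matovich-Pearson equations; draw resonance; relaxation oscillation; orbital stability; renewal equation.

\bigskip

{\bf Mathematics Subject Classification:} 35Q35; 35B10; 35B35; 45D05; 76E30
\end{abstract}

\section{Introduction}

Glass and polymer fibers are made by forcing a melt through a die and winding the thread on a fast drum. The quotient $D$ of the take-up velocity and the feed velocity is the \emph{draw ratio}. In steady operation the cross-section is reduced by the factor $D$, so thin fibers call for large draw ratios. The process need not remain steady, however. Under constant operating conditions the diameter may start to oscillate with a definite period and a large amplitude. This is \emph{draw resonance}.

The basic model goes back to Kase \& Matsuo \cite{KM} and Matovich \& Pearson \cite{MP}. For a slender Newtonian thread at constant temperature, without inertia, gravity and surface tension, the cross-section $A$ and the axial velocity $v$ satisfy
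\[
\p_tA+\p_x(vA)=0,\qquad \p_x(A\,\p_xv)=0 .
\]
The same equations describe the casting of a wide film, see \cite{Be}. Their global-in-time solvability was established by Feireisl, Lauren\c{c}ot \& Mikeli\'c \cite{FLM} and by Hagen \& Renardy \cite{HR11}. These results show that the fiber does not break, but they do not identify its behavior for large times.

The rigorous theory of draw resonance is mostly linear. The steady state loses stability at $D\approx 20.218$, see Pearson \& Matovich \cite{PM} and Gelder \cite{Ge}. Van der Hout \cite{vdH} reduced the linearized problem to a Volterra equation and justified the stability criterion. Hagen \& Renardy \cite{HR01} and Renardy \cite{Re} analyzed the linearized evolution and its spectrum. For the nonlinear problem, Ishihara \& Kase \cite{IK} found a limit cycle numerically, and Schultz \textit{et al.} \cite{SZDL} studied the bifurcation at the threshold by weakly nonlinear analysis and computation. Yarin \textit{et al.} \cite{Ya} computed the response of the oscillation to periodic forcing. We are not aware of a proof that the equations have a stable periodic solution, or of a rigorous description of the oscillation far from the threshold.

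We give both for all large $D$ (Theorem~\ref{main}). Let the length of the spinline, the feed velocity and the inlet cross-section be equal to one. We construct an exponentially stable periodic solution. It attracts every initial profile $S_1$ with $|\p_x\log S_1|\le K$, where $K$ is arbitrary and $D\ge D_1(K)$. The solution is a relaxation oscillation. An almost undrawn \emph{plug}, with $A\approx1$, leaves the die at unit speed. It is connected to the drum by a thin filament, whose cross-section at the drum is $D^{-2+o(1)}$, far below the steady value $D^{-1}$. When the plug reaches the drum, it is drawn off almost at once, and a new plug starts to grow.

As in \cite{DOW,HR11}, we use the fact that all particles lose cross-section at the same rate. Taking the integral of the tension as a new time, we obtain a scalar renewal equation with a fixed memory length. The fluid fed while a plug is drawn off has an almost universal profile, and this profile determines the neck behind the next plug. Perturbations are therefore forgotten from one cycle to the next. Contracting return maps are a classical tool for delay equations with strong feedback, see Walther \cite{Wa}. The invariant set and the estimates below are specific to the present problem.

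Our argument is asymptotic. It gives no realistic value for the lower bound on $D$, and it does not cover all draw ratios above $20.218$. Nor do we exclude further periodic solutions outside the basin that we describe.

\section{Isothermal fiber drawing with constant boundary data}

For $D>1$ we consider
\begin{gather}
\p_tA+\p_x(vA)=0,\qquad \p_x(A\,\p_xv)=0\quad\mbox{in }(0,\infty)\times(0,1),\label{MP1}\\
A(t,0)=1,\quad v(t,0)=1,\quad v(t,1)=D,\qquad A(0,x)=S_1(x).\label{MP2}
\end{gather}
We call $S_1$ \emph{admissible} if $S_1\in H^2(0,1)$, $S_1>0$ on $[0,1]$ and $S_1(0)=1$. Such data have a unique global strong solution (Theorem~\ref{FLMthm} in the Appendix). The steady state is $A=D^{-x}$, $v=D^x$. Throughout,
\[
N=D-1,\qquad \La=\log N,\qquad \la=\sqrt\La,\qquad H(r)=1+e^{-r},
\]
and $N$ is large. Constants $C$ and the symbols $O$, $o$ are uniform over the solutions under consideration as $N\to\infty$. Constants $C_N$ may depend on $N$.

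\subsection{A priori bounds}

Put $h=\int_0^1dx/A$. Then
\begin{equation}\label{vel}
A\,\p_xv=\frac Nh,\qquad v(t,x)=1+\frac Nh\int_0^x\frac{d\xi}{A(t,\xi)} .
\end{equation}
Thus $v\ge1$, and every particle leaves the spinline within unit time. Along particle paths $dA/dt=-N/h$. Since $\p_x\log A$ is the derivative of $A$ with respect to the mass variable, it is constant along these paths.

We introduce the \emph{clock} $\zeta$ by
\begin{equation}\label{clock}
\frac{d\zeta}{dt}=\frac{N^2}{h},\qquad \zeta(0)=0,
\end{equation}
and regard $h$ as a function of $\zeta$. The quantity $\beta=NA$ decreases at unit rate in $\zeta$ along particle paths, so each particle keeps its \emph{label} $r=\zeta-N+\beta$. For a particle fed through the die, $r$ is the clock time of entry. The fluid fed during a clock interval $dr$ has mass $N^{-2}h(r)\,dr$ and length $h(r)\,dr/(N\beta)$. Once the initial fluid has left, the fiber is therefore given by
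\begin{equation}\label{param}
x=\frac1N\int_\beta^N\frac{h(\zeta-N+\beta')}{\beta'}\,d\beta',\qquad A=\frac\beta N,\qquad \p_x\log A=-\frac N{h(\zeta-N+\beta)},
\end{equation}
for $\eta\le\beta\le N$, where $\eta=NA(t,1)$. The condition $x=1$ at $\beta=\eta$ and the definition of $h$ yield
\begin{equation}\label{R}
\int_\eta^N\frac{h(\zeta-N+\beta)}{\beta}\,d\beta=N,\qquad
h(\zeta)=\int_\eta^N\frac{h(\zeta-N+\beta)}{\beta^2}\,d\beta .
\end{equation}
These relations imply
\begin{equation}\label{apr}
1\le h(\zeta)\le N/\eta,\qquad\mbox{and}\quad \eta\ge Ne^{-N}\ \mbox{ if $h\ge1$ in the integrals.}
\end{equation}
Hence $1\le h\le e^N$ for $t\ge2$, and $\zeta\to\infty$ as $t\to\infty$.

We write $\rho=\zeta-N+\eta$ for the label at the drum. The first relation in (\ref{R}) shows that $\rho$ increases with $\zeta$. It also shows that $\rho\ge r_1$ whenever the labels in some interval $[r_1,r_2]$ satisfy $\int h(r)\,dr/\beta\ge N$. We then say that these labels \emph{fill the spinline}.

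\subsection{The renewal equation}

Let $f$ be bounded and bounded away from zero on $(0,N)$. Define $\eta[f]$ by $\int_{\eta[f]}^Nf\,d\beta/\beta=N$, and put $\Phi[f]=\int_{\eta[f]}^Nf\,d\beta/\beta^2$. Let
\[
k_\eta(\beta)=\frac1\beta\Big(\frac1\eta-\frac1\beta\Big)\ \mbox{ for }\beta\ge\eta,\qquad k_\eta(\beta)=0\ \mbox{ otherwise.}
\]
Differentiation in $\eta$ shows that
\begin{equation}\label{Bell}
\Phi[f]=\max_{0<\eta<N}\Big\{\frac N\eta-\int_0^Nk_\eta f\,d\beta\Big\},
\end{equation}
the unique maximizer being $\eta[f]$. Consequently
\begin{equation}\label{sand}
-\int_0^Nk_{\eta[f]}(\tilde f-f)\,d\beta\le\Phi[\tilde f]-\Phi[f]\le-\int_0^Nk_{\eta[\tilde f]}(\tilde f-f)\,d\beta .
\end{equation}
On functions $f\ge1$, the functional $\Phi$ thus takes values in $[1,e^N]$ and is Lipschitz continuous in $L^1$. Also, $\eta[f]$ is continuous in $L^1$.

System (\ref{R}) is the Volterra equation $h(\zeta)=\Phi[h(\zeta-N+\cdot)]$. By Picard iteration, each bounded history $\varphi\ge1$ on $[-N/2,N/2]$ generates a unique solution $h$, which is continuous for $\zeta>N/2$. On bounded intervals it is a Lipschitz function of $\varphi$ in the maximum norm.

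After the substitution $r=\zeta-N+\beta$, the bracket in (\ref{Bell}) is continuously differentiable in $\zeta$. Since the maximizer is unique and continuous, $h$ is of class $C^1$ for $\zeta>N/2$, and
\begin{equation}\label{hprime}
h'(\zeta)=-\Big(\frac1\eta-\frac1N\Big)\frac{h(\zeta)}N-\frac{h(\zeta)}\eta+2\int_\eta^N\frac{h(\zeta-N+\beta)}{\beta^3}\,d\beta .
\end{equation}
In particular $|h'|\le C_N$. If the history depends affinely on a parameter $\sigma$, then (\ref{sand}) and Gronwall's lemma show that $h$ is $C^1$ in $(\sigma,\zeta)$ for $\zeta>N/2$. The derivative $y=\p_\sigma h$ solves
\begin{equation}\label{L}
y(\zeta)=-\int_\eta^Nk_\eta(\beta)\,y(\zeta-N+\beta)\,d\beta .
\end{equation}
By translation invariance, $y=h'$ also solves (\ref{L}) for $\zeta>3N/2$.

\section{Existence of a return map}

We start with two definitions.

\begin{definition}\label{defC}
We denote by $\cC$ the closed convex set of continuous functions $\varphi:[-\La^2,N/2]\to[1,\infty)$ such that
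\begin{gather}
\varphi(r)\le1+\La^{-10}+3r/N\quad\mbox{for }\la\le r\le N/2,\label{C1}\\
\varphi(r)\ge\La^6\quad\mbox{for }-\la-1\le r\le-\la,\label{C2}\\
\int_{-\La^{3/2}}^0\varphi\,dr\ge N\La^3,\qquad \int_{-\La^2}^0\varphi\,dr\ge\frac34N^2 .\label{C3}
\end{gather}
\end{definition}

Here (\ref{C3}) describes a plug, (\ref{C2}) its neck, and (\ref{C1}) the fluid fed while the plug is drawn off. We extend $\varphi\in\cC$ by $1$ to $[-N/2,-\La^2)$ and use it as a history. The extension has no influence on the solution, because the labels in $[-\La^2,0]$ fill the spinline at $\zeta=N/2$.

\begin{definition}\label{defl}
We write $\zeta=N+z$, so that $\beta=r-z$. We put $g(z)=h(N+z)$ and regard $\eta$ and $\rho=z+\eta$ as functions of $z$. For $-N/2\le z\le3\La^2$ we set
\begin{gather*}
p(z)=\int_{N/2}^{N+z}\frac{h(r)}{r-z}\,dr,\qquad q(z)=\int_{N/2}^{N+z}\frac{h(r)}{(r-z)^2}\,dr,\qquad \ell(z)=N-p(z),\\
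F_z(\eta_0)=\int_{\eta_0}^{N/2-z}\frac{h(z+\beta)}\beta\,d\beta\qquad(0<\eta_0<N/2-z).
\end{gather*}
\end{definition}

Thus $p/N$ is the length of the fluid fed after the clock time $N/2$, and $\ell/N$ is the length left for the older fluid. In the integrals $p$ and $q$ we have $\beta\ge N/3$. Hence
\begin{equation}\label{ellp}
-\ell'=g/N+q>0,\qquad\mbox{and}\quad q\le3\ \mbox{ if }\ell\ge0 .
\end{equation}
By (\ref{R}), $\ell(z)=F_z(\eta(z))$ whenever $\ell(z)>0$, and
\begin{equation}\label{equiv}
\eta(z)\ge\eta_0\iff\ell(z)\le F_z(\eta_0).
\end{equation}

\begin{theorem}\label{thmP}
{\rm(i)} Let $N$ be large and let $h$ be generated by $\varphi\in\cC$. There is exactly one $s=s(\varphi)\in[\la,3\La^2]$ with $h(N+s)=2$, and $h'(N+s)=-1+o(1)$. The function
\[
\cP\varphi=h(N+s+\cdot)\big|_{[-\La^2,N/2]}
\]
belongs to $\cC$, with strict inequalities in (\ref{C1})--(\ref{C3}).

{\rm(ii)} Let $K>0$ and let $N$ be large, depending on $K$. Let $h$ come from the solution of (\ref{MP1})--(\ref{MP2}) with admissible $S_1$ such that $|\p_x\log S_1|\le K$. Then $h(\zeta_0+\cdot)\in\cC$ for some $\zeta_0\ge N$.
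\end{theorem}

The proof takes four steps.

\step{1}

We first show that the older fluid cannot be removed too quickly.

\begin{lemma}\label{barrier}
Let $-N/2\le z_0<z_1\le3\La^2$ and $0<b\le\ell(z_0)$. Suppose that $F_z(\eta_0)\ge b$ for all $z\in[z_0,z_1]$. Then
\[
\ell(z_1)\ge b-(z_1-z_0)\Big(\frac b{N\eta_0}+4\Big),
\]
provided that the right-hand side is positive.
\end{lemma}

\begin{proof}
While $0<\ell\le b$, we have $\eta\ge\eta_0$ by (\ref{equiv}). Then (\ref{R}) gives $g\le\ell/\eta+q\le b/\eta_0+3$, and (\ref{ellp}) gives $-\ell'\le b/(N\eta_0)+4$.
\end{proof}

\step{2}

The next lemma describes the arrival of a plug at the drum. It serves for both parts of the theorem. Its constants may depend on $\kappa$.

\begin{lemma}\label{arrival}
Let $\kappa\ge1$ and $c\in[1/\kappa,\kappa]$, and let $N$ be large, depending on $\kappa$. Let $h$ be as in part {\rm(i)} or part {\rm(ii)} of Theorem~\ref{thmP}. Suppose that (\ref{R}) holds for $\zeta\ge N+\la$, that $h\ge1$ on $[N-\La^2,\infty)$, and that
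\begin{gather}
|h(r)-c|\le\La^{-10}+\kappa r/N\quad\mbox{for }\la\le r\le N/2,\label{H1}\\
h(r)\le\kappa N/(N-r)\quad\mbox{for }N/2<r\le N-2\La^2,\label{H2}\\
\ell(-\La^2/2)\ge0.9N,\qquad\ell(-\la-2)\ge2\La^3,\qquad\ell(\la)\ge1.94\,c\La .\label{H3}
\end{gather}
Then there is exactly one $s\in[\la,3\La^2]$ with $g(s)=2$. We have $s\le C\La$ and $g'(s)=-1/c+o(1)$, and $h(N+s+\cdot)\in\cC$ with strict inequalities in (\ref{C1})--(\ref{C3}). Moreover, for $-0.9c\La\le r\le c\La/2$,
\begin{equation}\label{tail}
\eta(s+r)=ce^{r/c}\big(1+O(\La^{-9})\big),\qquad g(s+r)=(1+e^{-r/c})\big(1+O(\La^{-9})\big),
\end{equation}
and
\begin{equation}\label{late}
\eta(z)\ge N^{1/2}/C\ \mbox{ for }s+c\La/2\le z\le3\La^2,\qquad \rho(z)\ge N-2\La^2\ \mbox{ for }z\ge3\La^2 .
\end{equation}
\end{lemma}

\begin{proof}
We begin with three expansions. Let $\la\le z\le3\La^2$. Splitting the integral at the label $N^{3/4}$ and using (\ref{H1}), we find
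\begin{equation}\label{Fexp}
F_z(\eta_0)=B+c\log(1/\eta_0)+O(\La^{-9})\qquad\mbox{for }N^{-3}\le\eta_0\le N^{2/3}.
\end{equation}
Here $B=c\log(N/2)+\int_{N^{3/4}}^{N/2}(h-c)\,dr/r=c\La+O(1)$ does not depend on $z$ or $\eta_0$.

Next, (\ref{R}) gives $g-1=\int_\eta^Nh\,(1-\beta/N)\beta^{-2}\,d\beta$. For $r\ge N-2\La^2$ we have $1-\beta/N\le5\La^2/N$, so these labels contribute $O(\La^2/N)$. For $N/2<r\le N-2\La^2$, (\ref{H2}) gives $h\,(1-\beta/N)\le C$, so these labels contribute $O(1/N)$. For $r\le N/2$ we have $h\,(1-\beta/N)=c+O(\La^{-10}+\beta/N)$. Therefore
\begin{equation}\label{gexp}
g=1+\frac{c+O(\La^{-10})}\eta+O(\La^2/N).
\end{equation}
The first two of these bounds, applied to $q-p/N$, also yield
\begin{equation}\label{ode}
\ell'=-\frac gN-1+O\Big(\frac{|\ell|+\La^2}N\Big)\qquad\mbox{for }-2\La^2\le z\le3\La^2 .
\end{equation}

Suppose that $\eta\le N^{-3}$ throughout $[\la,\la+1]$. Then $g\ge cN^3/2$ there, and $\ell$ would drop by more than $N$ while staying in $(0,N]$. This is impossible, so $\ell(\la+1)\le5c\La$ by (\ref{equiv}) and (\ref{Fexp}). By (\ref{ode}), $\ell'\le-1/2$ as long as $|\ell|\le\La^2$. It follows that $\ell(3\La^2)\le-\La^2$. In view of (\ref{H3}), it also follows that $\ell(z_*)=B-c\log c$ for some $z_*\in(\la,C\La)$.

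By (\ref{H3}), the whole range $-0.6c\La\le\ell-\ell(z_*)\le0.935c\La$ is traversed after $z=\la$. In this range (\ref{Fexp}) applies with $\eta_0=\eta$, and (\ref{gexp}) gives $g/N\le N^{-0.06}$. So $\ell'=-1+O(N^{-0.06})$, and
\[
c\log(\eta/c)=z-z_*+O(\La^{-9})\qquad\mbox{for }-0.93c\La\le z-z_*\le0.55c\La .
\]
Since $\ell$ decreases, $\eta\le N^{-0.9}$ in the earlier part of $[\la,3\La^2]$ and $\eta\ge N^{1/2}$ in the later part. By (\ref{gexp}), $g$ takes the value $2$, and it does so only where $z=z_*+O(\La^{-9})$ and $\eta=c+o(1)$. At such a point the integral in (\ref{hprime}) equals $1/(2c)+o(1)$, so that $g'=-1/c+o(1)$. The point $s$ is therefore unique. This proves (\ref{tail}) and the first part of (\ref{late}).

We have $p(3\La^2)\ge N+\La^2$, and by (\ref{H2}) the labels below $N-2\La^2$ contribute only $O(\La)$ to this integral. Hence $\rho(3\La^2)\ge N-2\La^2$, which completes the proof of (\ref{late}).

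It remains to check the conditions of Definition~\ref{defC}. Condition (\ref{C2}) follows from (\ref{tail}). For $s+\la\le z\le3\La^2$, (\ref{gexp}) gives $g\le1+\La^{-11}$. For $3\La^2\le z\le s+N/2$,
\[
g\le\frac N\eta\le\frac N{N-2\La^2-z}\le1+\La^{-11}+\frac52\,\frac{z-s}N .
\]
This proves (\ref{C1}). Finally, $0<\ell(s)\le C\La$, so (\ref{ellp}) implies
\[
\int_z^sg\ge N\big(\ell(z)-4\La^2\big)\qquad\mbox{for }s-\La^2\le z\le s .
\]
Since $s-\La^{3/2}\le-\la-2$ and $s-\La^2\le-\La^2/2$, (\ref{C3}) follows from (\ref{H3}). All these inequalities are strict.
\end{proof}

\step{3}

We prove (i) by checking the hypotheses of Lemma~\ref{arrival} with $c=1$, $\kappa=3$. Condition (\ref{H1}) follows from (\ref{C1}). By (\ref{C3}), the labels in $[-\La^2,0]$ fill the spinline for $z\le-2\La^2$, and those in $[-\La^{3/2},0]$ do so for $-2\La^2\le z\le-\La^2/2$. With (\ref{apr}), we obtain
\begin{equation}\label{early}
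\eta\ge\frac{|z|}2,\quad g\le\frac{2N}{|z|},\quad \ell\ge N-4\La\qquad\mbox{for }-N/2<z\le-\La^2/2 .
\end{equation}
This gives (\ref{H2}) and the first inequality in (\ref{H3}).

On $[-\La^2/2,-\la-2]$ we have $F_z(1)\ge\La^4$ by (\ref{C2}). Lemma~\ref{barrier} with $b=\La^4$ then gives $\ell(-\la-2)\ge2\La^3$. On $[-\la-2,\la]$ we have $F_z(N^{-0.96})\ge1.95\La$, because $h\ge1$. Lemma~\ref{barrier} with $b=1.95\La$ gives $\ell(\la)\ge1.94\La$. This proves (i).

\step{4}

We turn to (ii). In this step the constants depend on $K$. The particle which is at the die at $t=0$ has cross-section $\alpha=1-\zeta/N$. It must therefore have left by the clock time $N$, and so must all the initial fluid. Hence (\ref{R}) holds for $\zeta\ge N$.

For $\zeta<N$, the fluid fed through the die satisfies $\alpha\le A\le1$. The remaining initial fluid is adjacent to that particle and still satisfies $|\p_x\log A|\le K$, so $\alpha e^{-K}\le A\le\alpha e^K$ there. Thus $h\le e^K/\alpha$, which is (\ref{H2}). Also $h\ge1$ as soon as $\alpha\le e^{-K}$.

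For $\zeta\le N/2$ we have $1/C\le A\le C$, and (\ref{MP1}) gives
\[
\frac{dh}{dt}=1-\frac D{A(t,1)}+\frac{2N}h\int_0^1\frac{dx}{A^2}=O(N).
\]
By (\ref{clock}), $|h(r)-c|\le Cr/N$ on $[0,N/2]$, where $c=h(0)\in[e^{-K},e^K]$. This is (\ref{H1}).

The bound $h\le e^K/\alpha$ also gives $\ell(-1/N)\ge N-C\La$, and hence the first two inequalities in (\ref{H3}). Now let $-1/N\le z\le\la$ and $\eta_0=N^{-0.96}$. Then $z+\eta_0>0$ and $F_z(\eta_0)\ge1.95c\La$. If $\ell(z)\le1.95c\La$, the fluid fed after the clock time $z+\eta_0$ fills the spinline. In that case no initial fluid is left, (\ref{R}) holds, and $\eta\ge\eta_0$. The proof of Lemma~\ref{barrier} thus applies and gives $\ell(\la)\ge1.94c\La$. Lemma~\ref{arrival} now yields (ii), with $\zeta_0=N+s$.

This completes the proof of Theorem~\ref{thmP}. Taking $S_1\equiv1$, we see in particular that $\cC$ is not empty.

\section{Shape of the neck}

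By (\ref{tail}) and (\ref{C1}), every $\varphi\in\cP(\cC)$ satisfies
\begin{equation}\label{fine1}
\varphi=H\,\big(1+O(\La^{-9})\big)\quad\mbox{on }[-0.9\La,N^{3/4}].
\end{equation}
One more cycle extends this description almost up to the bulk of the plug.

\begin{theorem}\label{thmShape}
Let $\varphi\in\cP(\cC)$. Then $s=\La+\log\La+o(1)$ and, uniformly for $-0.85\La\le z\le s+\La/2$,
\begin{equation}\label{shape}
\frac1{\eta(z)}=(1+o(1))\frac{N\La}{1+e^z},\qquad g(z)=(1+o(1))H(z-s).
\end{equation}
In particular, every $\varphi\in\cP^2(\cC)$ satisfies
\begin{equation}\label{fine2}
\varphi=(1+o(1))H\ \mbox{ on }[-1.85\La,\La/2],\qquad 1\le\varphi\le3\ \mbox{ on }[\La/2,N/2].
\end{equation}
\end{theorem}

The proof is divided into two steps.

\step{1}

Let $-0.9\La\le z\le\la$ and $N^{-3}\le\eta_0\le N^{-1/2}$. Recall that $\int_{\eta_0}^\infty e^{-\beta}d\beta/\beta=\log(1/\eta_0)-\gamma+O(\eta_0)$, where $\gamma$ is Euler's constant. As in (\ref{Fexp}), we deduce from (\ref{fine1}) that
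\begin{equation}\label{Fexp2}
F_z(\eta_0)=B-\gamma e^{-z}+H(z)\big(\log(1/\eta_0)+O(\La^{-8})\big).
\end{equation}
If $\eta(z)$ lies in the same range, then (\ref{R}) gives $g=(1+O(\La^{-9}))H(z)/\eta$. We define $G(z)>0$ by
\[
\ell(z)=B-\gamma e^{-z}+H(z)\log\frac{NG(z)}{1+e^z}.
\]
As long as $N^{-1/3}\le G\le N^{3/2}$, it follows that
\begin{equation}\label{Grel}
\frac1\eta=\frac{NG}{1+e^z}\big(1+O(\La^{-8})\big),\qquad g=NGe^{-z}\big(1+O(\La^{-8})\big).
\end{equation}
We differentiate the definition of $G$, use (\ref{ode}) and multiply by $e^z$. The terms $-1$ cancel, and we obtain
\begin{equation}\label{Gode}
(1+e^z)\frac{G'}G=\La+\log G-G\big(1+O(\La^{-8})\big)+O(\la).
\end{equation}
The right-hand side is at least $\La^{3/4}/2$ if $N^{-1/3}\le G\le\La-\La^{3/4}$. It is at most $-\La^{3/4}/2$ if $\La+\La^{3/4}\le G\le N^{3/2}$.

\step{2}

We show that $G$ enters the range in which (\ref{Gode}) is valid. Let $z_1\in[-0.88\La,-0.87\La]$, $b=\frac34\La H(z_1)$ and $\eta_0=N^{-0.8}$. For $-0.9\La\le z\le z_1$, (\ref{Fexp2}) gives $F_z(\eta_0)\ge b$. For $-\La^2/2\le z\le-0.9\La$, the labels in $[-0.9\La+1,-0.9\La+2]$ give $F_z(\eta_0)\ge N^{0.9}/(C\La^2)\ge b$. By (\ref{early}) and Lemma~\ref{barrier}, $\ell(z_1)\ge(1-o(1))b$. Hence $G(z_1)\ge N^{-1/3}$.

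On the other hand, $G$ cannot exceed $N^{3/2}$ throughout $[-0.88\La,-0.87\La]$. Otherwise $\eta\le N^{-2.4}$ and $g\ge1/(2\eta)$ there, and $\ell$ would drop by more than $N$ while staying positive.

So $N^{-1/3}\le G\le N^{3/2}$ at some point of this interval. By (\ref{Gode}), $G$ enters $[\La-\La^{3/4},\La+\La^{3/4}]$ after a further time $O(\La^{1/4})$, and stays there until $z=\la$. Thus $G=(1+o(1))\La$ on $[-0.85\La,\la]$.

For $\la\le z\le s+\La/2$, (\ref{Fexp}) and the monotonicity of $\ell$ give $\eta\ge\eta(\la)/2$. Hence $g/N\le C\La e^{-\la}$ by (\ref{gexp}), and $\ell'=-1+o(1/\La)$ by (\ref{ode}). Using (\ref{Fexp}) again, we find $\eta(z)=(1+o(1))e^z/(N\La)$ on this interval. Since $\eta(s)=1+o(1)$, we get $s=\La+\log\La+o(1)$. Now (\ref{shape}) follows from (\ref{Grel}) and (\ref{gexp}), and Theorem~\ref{thmShape} is proved.

\section{Contractivity of the return map}

\begin{theorem}\label{thmContr}
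For large $N$, all $\varphi_0,\varphi_1\in\cC$ and all $n\ge0$,
\[
\|\cP^n\varphi_1-\cP^n\varphi_0\|_\infty+|s(\cP^n\varphi_1)-s(\cP^n\varphi_0)|\le C_N\,N^{-n/11}\|\varphi_1-\varphi_0\|_\infty .
\]
In particular, $\cP$ has exactly one fixed point $\varphi_*$ in $\cC$.
\end{theorem}

In each cycle, perturbations are shifted by about $\La$ towards smaller labels, until they reach the bulk of the plug. There they act only through their integrals. This suggests the following norm. Put
\[
r_0=-1.8\La,\qquad\omega(r)=\exp\big(-\tfrac15\min\{r,\La/2\}\big),\qquad\Omega=\omega(r_0)=N^{0.36},
\]
and, for bounded $y$ on $[-\La^2,N/2]$,
\[
\|y\|=\sup_{r_0\le r\le N/2}\frac{|y(r)|}{H(r)\omega(r)}+N^{-5/2}\sup_{-\La^2\le r\le r_0}\Big|\int_r^{r_0}y\Big| .
\]

\begin{lemma}\label{linear}
Let $h$ be generated by $\varphi\in\cP^2(\cC)$. Let $y$ be locally bounded on $[-\La^2,\infty)$ and solve (\ref{L}) for $\zeta>N/2$. Then $y_+=y(N+s+\cdot)$ satisfies
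\begin{gather}
|y_+(0)|\le C\La\|y\|,\qquad\|y_+\|\le C|y_+(0)|+C\La N^{-1/10}\|y\|,\label{lin}\\
\sup_{[-\La^2,N/2]}|y_+|\le C_N\|y\| .\label{linsup}
\end{gather}
\end{lemma}

We prove the lemma in Steps 1--3, assuming $\|y\|\le1$, and the theorem in Step~4.

\step{1}

We reduce (\ref{L}) to a scalar differential equation. For $-N/2\le z\le3\La^2$ put
\begin{gather*}
m(z)=\int_{N/2}^{N+z}\frac{y(r)}{r-z}\,dr,\qquad j(z)=\int_{-\La^2}^{N/2}\eta\,k_\eta(r-z)\,y(r)\,dr,\\
a(z)=\frac1N\Big(\frac1\eta-\frac1N\Big)\ge0,\qquad J(z)=\frac1{N^2}\int_{-N/2}^z|m| .
\end{gather*}
Let also $X(r)=\int_{N/2}^ry$ and $I(z)=\int_{N/2}^{N+z}|X|$. Integration by parts in $m$ gives $X(N+z)=Nm+O(I/N)$. By Gronwall's lemma, $I\le CN^3J$.

On $[N/3,N]$, the functions
\[
k_\eta(\beta)-\frac{Na}\beta=-\frac1\beta\Big(\min\Big\{\frac1\eta,\frac1\beta\Big\}-\frac1N\Big)\qquad\mbox{and}\qquad\frac1{\beta^2}-\frac1{N\beta}
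\]
are Lipschitz continuous with constant $C/N^3$, and they vanish at $\beta=N$. Their integrals against $y$ over the labels $r\ge N/2$ are therefore $O(I/N^3)=O(J)$. Inserting this in (\ref{L}) and in $m'=y(N+z)/N+\int_{N/2}^{N+z}y\beta^{-2}dr$, we get
\begin{gather}
y(N+z)=-Na\,m-\frac j\eta+O(J),\label{yeq}\\
m'=-a\,m-\frac j{N\eta}+\frac mN+O(J),\qquad m(-N/2)=0.\label{meq}
\end{gather}

Next we estimate $j$, using $0\le\eta k_\eta(\beta)\le1/\beta$. For $r\ge r_0$ we have $|y|\le C\Omega h$ by (\ref{fine2}). By (\ref{R}), these labels contribute at most $C\Omega N$.

The labels $r<r_0$ contribute only if $\rho<r_0$. In that case the labels in $[r_0,r_0+1]$, where $h\ge N^{1.8}/C$, do not fill the spinline. This forces $r_0-z\ge N^{0.8}/C$, and hence $\eta\ge N^{0.8}/C$ because $\rho\ge-\La^2$. The kernel $\eta k_\eta$ vanishes at $r=\rho$ and has Lipschitz constant $C/\eta^2$. Integrating by parts, we bound this contribution by $C\La^2N^{-1.6}N^{5/2}\le\Omega N$.

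Finally, $H\omega$ is decreasing, and $\eta\ge N^{-2}$ for $z\ge-0.85\La$ by (\ref{shape}) and (\ref{late}). Altogether,
\begin{equation}\label{jb}
|j|\le C\Omega N\ \mbox{ for all }z,\qquad|j|\le C\La H(z)\omega(z)\ \mbox{ for }z\ge-0.85\La .
\end{equation}

\step{2}

We now estimate $m$. For $z\le-2\La^2$, (\ref{early}) gives $|j|/(N\eta)\le C\Omega/|z|$. Since $a\ge0$, Gronwall's lemma applied to (\ref{meq}) yields $|m|\le C\La\Omega$ there.

For $-2\La^2\le z\le3\La^2$ we write (\ref{meq}) as
\[
m'=-a(m+j)+E,\qquad|E|\le C\big(|m|/N+|j|/N^2+J\big).
\]
On any subinterval starting at $z_0$, this implies
\begin{equation}\label{maxp}
|m(z)|\le\max\big\{|m(z_0)|,\sup|j|\big\}+\int_{z_0}^z|E| .
\end{equation}
Take $z_0=-2\La^2$, and let $\bar m$ be the maximum of $|m|$ on $[-2\La^2,3\La^2]$. We get $\bar m\le C\Omega N+C\La^2\bar m/N$. Consequently, for $-N/2\le z\le3\La^2$,
\begin{equation}\label{crude}
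|m|\le C\Omega N,\qquad J\le C\La^2\Omega/N\le N^{-1/2},\qquad|X(N+z)|\le C\Omega N^2 .
\end{equation}

On $[-0.85\La,0]$, both $a$ and $1/(N\eta)$ lie between $\La/3$ and $2\La$, by (\ref{shape}). Variation of constants in (\ref{meq}), with (\ref{jb}) and (\ref{crude}), gives
\[
|m(z)|\le C\Omega Ne^{-\La(z+0.85\La)/4}+C\La H(z)\omega(z).
\]
The first term is negligible for $z\ge-0.8\La$. For $z\ge0$ we use (\ref{maxp}) with $z_0=0$. Thus
\begin{equation}\label{mb}
|m(z)|+|j(z)|\le C\La H(z)\,\omega(\min\{z,0\})\qquad\mbox{for }-0.8\La\le z\le3\La^2 .
\end{equation}
Since $\eta(s)=1+o(1)$, the first inequality in (\ref{lin}) follows from (\ref{yeq}).

\step{3}

We estimate $y_+(r)=y(N+z)$, where $r=z-s$, in four ranges. Note that $s\ge\La$.

\smallskip
\emph{The range $-\La^2\le r\le r_0$.} By (\ref{crude}), $N^{-5/2}|\int_r^{r_0}y_+|\le CN^{-0.14}$.

\smallskip
\emph{The range $r\ge r_0$, $z\le\La/2$.} Here $z\ge-0.8\La$. By (\ref{shape}) we have $H(z)/\eta\le CH(r)$, and moreover $\omega(\min\{z,0\})\le N^{-1/10}\omega(r)$. So (\ref{yeq}), (\ref{crude}) and (\ref{mb}) give
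\[
|y_+(r)|\le C\La N^{-1/10}H(r)\omega(r).
\]

\emph{The range $\La/2\le z\le3\La^2$.} Here $|j|\le C\La N^{-1/10}$ by (\ref{jb}). The integral of $1/(N\eta)$ over this range is at most $C\La N^{-1/2}$, by (\ref{shape}) and (\ref{late}). Hence (\ref{meq}) and (\ref{mb}) show that $m$ varies by at most $C\La^2N^{-1/2}$. Evaluating (\ref{yeq}) at $z=s$, we conclude that $|m|\le C|y_+(0)|+C\La N^{-1/10}$ in the whole range. Since $1/\eta\le C\max\{e^{-r},N^{-1/2}\}\le CH(r)\omega(r)$, and $\omega\ge N^{-1/10}$, (\ref{yeq}) gives
\[
|y_+(r)|\le C\big(|y_+(0)|+\La N^{-1/10}\big)H(r)\omega(r).
\]

\emph{The range $3\La^2\le z\le s+N/2$.} Here $\rho\ge N-2\La^2$ and $\eta\ge N/3$. The kernel $k_\eta$ is bounded by $C/N^2$, has Lipschitz constant $C/N^3$, and vanishes at the label $N-2\La^2$. By an integration by parts and (\ref{crude}), the labels in $[N-2\La^2,N+3\La^2]$ contribute at most $C\La^2\Omega/N$ to (\ref{L}). So
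\[
|y(N+z)|\le N^{-1/2}+\frac C{N^2}\int_{3\La^2}^z|y(N+z')|\,dz',
\]
and therefore $|y_+(r)|\le CN^{-1/2}\le CN^{-2/5}H(r)\omega(r)$.

\smallskip
These four bounds prove (\ref{lin}). Estimate (\ref{linsup}) follows from the last of them, together with (\ref{yeq}), (\ref{jb}), (\ref{crude}) and $\eta\ge Ne^{-N}$. Lemma~\ref{linear} is proved.

\step{4}

Let $h$ be generated by $\varphi_\sigma=(1-\sigma)\varphi_0+\sigma\varphi_1\in\cC$, and let $y=\p_\sigma h$. Define the return times by $P_0=0$ and $P_{n+1}=P_n+N+s(\cP^n\varphi_\sigma)$. Then $\cP^n\varphi_\sigma=h(P_n+\cdot)$. For $n\ge1$ we have $h(P_n)=2$ and $h'(P_n)=-1+o(1)$, so $P_n$ is a $C^1$ function of $\sigma$. Put
\[
y_n=y+(\p_\sigma P_n)\,h',\qquad\|f\|_n=\|f(P_n+\cdot)\| .
\]
Then $\p_\sigma\cP^n\varphi_\sigma=y_n(P_n+\cdot)$ and $y_n(P_n)=0$.

For $n\ge2$, Lemma~\ref{linear} applies to $h(P_n+\cdot)$, and both $y$ and $h'$ solve the linearized equation. Applying the lemma to $h'$, we get $\|h'\|_{n+1}\le C+\frac12\|h'\|_n$. Since $\|h'\|_2\le C_N$, there is $n_0=n_0(N)\ge2$ such that $\|h'\|_n\le C$ for $n\ge n_0$.

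Now $y_{n+1}=y_n+\mu_nh'$, where
\[
\mu_n=\p_\sigma s(\cP^n\varphi_\sigma)=-y_n(P_{n+1})/h'(P_{n+1}).
\]
For $n\ge n_0$, the first inequality in (\ref{lin}) gives $|\mu_n|\le C\La\|y_n\|_n$, and hence $\|y_{n+1}\|_n\le C\La\|y_n\|_n$. Since $y_{n+1}(P_{n+1})=0$, the second inequality gives
\[
\|y_{n+1}\|_{n+1}\le C\La^2N^{-1/10}\|y_n\|_n\le N^{-1/11}\|y_n\|_n .
\]
For $n\le n_0$, Gronwall's lemma bounds $|\mu_n|$ and $\|\p_\sigma\cP^n\varphi_\sigma\|_\infty$ by $C_N\|\varphi_1-\varphi_0\|_\infty$. Using (\ref{linsup}) for larger $n$, we conclude that
\[
\|\p_\sigma\cP^n\varphi_\sigma\|_\infty+|\mu_n|\le C_NN^{-n/11}\|\varphi_1-\varphi_0\|_\infty\qquad\mbox{for all }n .
\]
Integration over $\sigma\in[0,1]$ gives the estimate of Theorem~\ref{thmContr}. An iterate of $\cP$ is thus a strict contraction of the complete metric space $\cC$, which finishes the proof.

\section{Existence of a stable periodic solution}

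We can now state and prove the main result.

\begin{theorem}\label{main}
There is $D_0$ such that, for every $D\ge D_0$, equations (\ref{MP1}) with the boundary conditions in (\ref{MP2}) have a nonstationary $C^1$ solution $(A_*,v_*)$, periodic in time with period $T_D$, which has the following properties.

\smallskip
{\rm(i) Attraction.} For every $K>0$ there is $D_1(K)\ge D_0$ such that the following holds. If $D\ge D_1(K)$ and $S_1$ is admissible with $|\p_x\log S_1|\le K$, then there are $\tau\in\mathbb R$ and $M>0$ for which the solution of (\ref{MP1})--(\ref{MP2}) satisfies
\begin{equation}\label{conv}
\|A(t,\cdot)-A_*(t+\tau,\cdot)\|_{C^1([0,1])}\le MD^{-t/12}\qquad\mbox{for }t\ge2 .
\end{equation}

{\rm(ii) Stability.} Let $D\ge D_0$, $t_0\in\mathbb R$ and $\varepsilon>0$. If $S_1$ is admissible and sufficiently close to $A_*(t_0,\cdot)$ in $W^{1,\infty}(0,1)$, then $|A(t,x)-A_*(t+t_0,x)|\le\varepsilon$ for all $t\ge0$ and $x\in[0,1]$. Moreover, (\ref{conv}) holds for some $\tau$ and $M$.

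\smallskip
{\rm(iii) Shape.} As $D\to\infty$,
\[
T_D=1-(3+o(1))\frac{\log D}D,\qquad\max_tA_*(t,1)\to1 .
\]
With a suitable origin of time, we have for every fixed $t\in(0,1)$
\[
A_*(t,x)\to1\ \mbox{ if }0\le x<t,\qquad\frac{\log A_*(t,x)}{\log D}\to-1-\frac{x-t}{1-t}\ \mbox{ if }t<x\le1 .
\]
\end{theorem}

\begin{proof}
Let $h_*$ be generated by the fixed point $\varphi_*$, and put $s=s(\varphi_*)$, $P=N+s$. Then $h_*$ extends to a $P$-periodic $C^1$ solution of (\ref{R}) on $\mathbb R$. We define the time by $t_*(\zeta)=N^{-2}\int_{N/2}^\zeta h_*$, the cross-section $A_*$ by (\ref{param}), and $v_*$ by (\ref{vel}). The period in time is $T_D=N^{-2}\int_0^Ph_*$. We check in Step~2 that $(A_*,v_*)$ solves (\ref{MP1}).

\step{1}

We prove (iii). In this step $h=h_*$, and all the estimates of Sections 3 and 4 are available. By (\ref{fine2}), for $-1.8\La\le z\le-\La/2$ and $N^{-3}\le\beta_1\le\beta_2\le1$,
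\begin{equation}\label{slow}
\int_{\beta_1}^{\beta_2}\frac{h(z+\beta)}\beta\,d\beta=e^{-z}\Big((1+o(1))\log\frac{\beta_2}{\beta_1}+O(1)\Big),\qquad F_z(1)=O(e^{-z}).
\end{equation}
We claim that
\begin{equation}\label{ellslow}
\ell(z_1)=(1+o(1))\min\{N,\La e^{-z_1}\}\qquad\mbox{for }-\La\le z_1\le-\La+\la .
\end{equation}
Fix a small $\delta>0$. For the lower bound we apply Lemma~\ref{barrier} on $[-\La^2/2,z_1]$ with $\eta_0=\La^3/N$ and $b=(1-\delta)\min\{N,\La e^{-z_1}\}$. The inequality $F_z(\eta_0)\ge b$ follows from (\ref{slow}) if $z\ge-1.8\La$. For smaller $z$, (\ref{fine2}) gives $F_z(\eta_0)\ge N^{1.7}$. Hence $\ell(z_1)\ge(1-o(1))b$.

For the upper bound, recall that $\ell\le N$, and suppose that $\ell(z_1)\ge e^{3\delta}\La e^{-z_1}$. Then $\ell(z)>F_z(N^{-1-\delta})$ on $[z_1-\delta,z_1]$. So $\eta<N^{-1-\delta}$ and $g\ge e^{-z}/(C\eta)\ge N^{2+\delta/2}$ there. By (\ref{ellp}), $\ell$ would drop by more than $N$, which is impossible. This proves (\ref{ellslow}). In particular, $\ell(-\La)=N-o(N)$ and $\ell(-\La+\la)=o(N)$.

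To find the period, we note that $h\le3$ on $[0,N/2]$ and write
\[
N^2T_D=\int_{-N/2}^sg\,dz+O(N)=Np(s)-\int_{-N/2}^sg(z)\frac{s-z}{N+z-s}\,dz+O(N).
\]
By (\ref{Fexp}), $p(s)=N-\La+O(1)$. For $z\le-2\La$ we have $g\le CN/|z|$. This follows from (\ref{early}) if $z\le-\La^2/2$, and otherwise from the fact that the labels in $[-1.5\La,-1.4\La]$ fill the spinline. These $z$ contribute $O(N)$ to the last integral. On $[-2\La,s]$, the measure $g\,dz/N=(-\ell'-q)\,dz$ has mass $N+o(N)$. All but $o(N)$ of it lies in $[-\La,-\La+\la]$, where $s-z=(2+o(1))\La$. The integral therefore equals $(2+o(1))N\La$, and $T_D=1-(3+o(1))\La/N$.

By (\ref{late}), $A_*\ge1-5\La^2/N$ on the whole spinline at $z=3\La^2$. Since $A_*\le1$, we get $\max_tA_*(t,1)\to1$.

Finally, (\ref{ellp}) and (\ref{early}) give $t_*(N+z)=1-\ell(z)/N+o(1)$ for $-N/2\le z\le s$. A fixed $t\in(0,1)$ thus corresponds to a point $z\in[-\La,-\La+\la]$ with $\La e^{-z}=(1-t+o(1))N$. From $F_z(\eta)=\ell$ and (\ref{slow}) we obtain $\log(1/\eta)=(1+o(1))\La$. By (\ref{param}) and (\ref{slow}), the point with $NA_*=\beta\in[\eta,1]$ has the position $x$ given by
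\[
1-x=(1-t)\frac{\log(\beta/\eta)}\La+o(1).
\]
These points cover $[t+o(1),1]$, and the formula for $\log A_*$ follows. By (\ref{early}), the labels above $N-2\La^2$ occupy the length $(p-O(\La))/N=t+o(1)$ next to the die. They satisfy $A_*\ge1-2\La^2/N$. This proves (iii). In particular, $A_*$ is not stationary, and $T_D<1$ for large $D$.

\step{2}

Consider a solution of (\ref{MP1})--(\ref{MP2}) such that $\varphi=h(\zeta_0+\cdot)\in\cC$ for some $\zeta_0\ge N$, and put $d=\|\varphi-\varphi_*\|_\infty$. By (\ref{C3}), no initial fluid is left at the clock time $\zeta_0+N/2$. From then on, $h$ is a translate of the solution generated by $\varphi$. By Theorem~\ref{thmContr}, the return times $\zeta_n=\zeta_0+P_n$ satisfy
\[
|\zeta_{n+1}-\zeta_n-P|+\|h(\zeta_n+\cdot)-\varphi_*\|_\infty\le C_N\,d\,N^{-n/11}.
\]
Solutions are Lipschitz functions of their histories, and $h_*$ is Lipschitz continuous. Hence there is $\zeta_\infty$ with $|\zeta_\infty-\zeta_0|\le C_Nd$ and
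\[
|h(\zeta)-h_*(\zeta-\zeta_\infty)|\le C_N\,d\,N^{-(\zeta-\zeta_0)/(11P)}\qquad\mbox{for }\zeta\ge\zeta_0 .
\]
Integrating (\ref{clock}), we see that $t_*(\zeta-\zeta_\infty)-t(\zeta)$ converges at the same rate to a limit $\tau$, and that $\tau$ differs from $t_*(0)-t(\zeta_0)$ by at most $C_Nd$. Since $1\le h_*\le e^N$ and $h\ge1$, formulas (\ref{param}) now give
\begin{equation}\label{conv2}
\|A(t,\cdot)-A_*(t+\tau,\cdot)\|_{C^1([0,1])}\le C_N\,d\,N^{-(t-t(\zeta_0))/(11T_D)}
\end{equation}
for $t\ge t(\zeta_0+N)$. As $T_D<1$, this implies (\ref{conv}). Together with Theorem~\ref{thmP}(ii), it proves (i).

For $S_1\equiv1$, (\ref{conv2}) exhibits $A_*$ as a limit of time translates of a strong solution, uniformly in $t$ with values in $C^1([0,1])$. By (\ref{vel}) and (\ref{MP1}), the time derivatives converge as well. Thus $(A_*,v_*)$ is a $C^1$ solution.

\step{3}

We prove (ii). By (\ref{param}), $A_*(t_0,\cdot)$ is of class $C^2$, hence admissible. Let admissible data $S_1^k$ converge to it in $W^{1,\infty}(0,1)$, and let $A^k$ be the corresponding solutions. We have $A^k\le\max S_1^k$. The function $\p_x\log A^k$ is transported, with inlet value $-N/h^k$ bounded by $N\max S_1^k$. So the $A^k$ are uniformly Lipschitz continuous and uniformly bounded away from zero. By the Arzel\`a-Ascoli theorem and uniqueness, $A^k\to A_*(t_0+\cdot,\cdot)$ uniformly on bounded time intervals. Consequently $h^k$ converges locally uniformly to a translate of $h_*$.

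Choose $\zeta_0\ge2N$ so that the restriction of this translate to $\zeta_0+[-\La^2,N/2]$ is $\varphi_*$. On that interval $h^k\ge1$ by (\ref{apr}). The inequalities (\ref{C1})--(\ref{C3}) are strict for $\varphi_*=\cP\varphi_*$. Hence $h^k(\zeta_0+\cdot)\in\cC$ for large $k$. Step~2 applies with $d\to0$ and $\tau\to t_0$ modulo $T_D$, and (ii) follows from (\ref{conv2}).
\end{proof}

\begin{remark}
The dependence of $D_1$ on $K$ cannot be removed, because the steady profile $D^{-x}$ has logarithmic slope $-\log D$. Part {\rm(i)} covers the start-up from a uniform thread. It also covers a sudden increase of the take-up speed, starting from the steady state at any fixed draw ratio.
\end{remark}

\section{Appendix}

The only result on (\ref{MP1})--(\ref{MP2}) that we take from the literature is the following special case of \cite[Theorem~3]{FLM}.

\begin{theorem}\label{FLMthm}
Let $D>1$ and $T>0$, and let $S_1$ be admissible. Then (\ref{MP1})--(\ref{MP2}) has exactly one solution on $Q_T=(0,T)\times(0,1)$ such that $A\in W^{1,\infty}(Q_T)$, $A>0$ on $\overline{Q_T}$, and
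\[
v,\ \p_tv,\ \p_xv,\ \p^2_{tx}v,\ \p_x^2v\in L^\infty(Q_T).
\]
\end{theorem}

\end{document}
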